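# A short proof of the diffusion limit for the Boltzmann equation with a non-trivial profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Wang, Wang and Yang showed that, in slab symmetry and under the diffusive scaling, the Boltzmann equation has global solutions converging to a nonlinear diffusion wave, with rates in the Knudsen number and in time. We reprove their theorem, for the same kernels, profile and initial data, using a single Lyapunov functional for a semilinear equation. The argument needs no relation between viscosity and heat conductivity, and it improves most of the rates.

**Keywords:** Boltzmann equation, diffusive scaling, diffusion wave, hypocoercivity

**AMS:** 35Q20, 35B40, 76P05

## 1. Introduction

We study the slab-symmetric Boltzmann equation in the diffusive scaling,

$$
\varepsilon f_t+\xi_1f_x=\frac1\varepsilon Q(f,f),\qquad t\ge0,\quad x\in\mathbb R,\quad \xi\in\mathbb R^3. \tag{1.1}
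$$

The parameter $\varepsilon$ is the Knudsen number, and

$$
Q(g,h)=\frac12\int_{\mathbb R^3}\int_{\mathbb S^2_+}\big[g(\xi')h(\xi_*')+g(\xi_*')h(\xi')-g(\xi)h(\xi_*)-g(\xi_*)h(\xi)\big]B\,d\Omega\,d\xi_*,
$$

with $\xi-\xi'=\xi_*'-\xi_*=[(\xi-\xi_*)\cdot\Omega]\Omega$. The kernel is that of hard spheres or of a cut-off hard potential. Thus $B=|\xi-\xi_*|^\gamma b$, where $0\le\gamma\le1$ and $b$ is an integrable function of the angle between $\xi-\xi_*$ and $\Omega$.

Let $\psi=(\psi_0,\dots,\psi_4)=(1,\xi_1,\xi_2,\xi_3,\frac12|\xi|^2)$ and $\langle h\rangle=\int\psi h\,d\xi$. With the gas constant $R=\frac23$, the Maxwellian of a state $U=(v,\mathbf u,\theta)$ is

$$
M[U]=\frac{1}{v(2\pi R\theta)^{3/2}}\exp\Big(-\frac{|\xi-\mathbf u|^2}{2R\theta}\Big).
$$

Following [3, 16], we write

$$
f=M[U]+\varepsilon G,\qquad U=(v,\varepsilon u,\theta),\qquad \langle G\rangle=0. \tag{1.2}
$$

When $f$ is within $O(\varepsilon)$ of a global Maxwellian, (1.1) leads to the incompressible Navier–Stokes–Fourier system; see for instance [8]. When the temperature varies by an amount independent of $\varepsilon$, Bardos, Levermore, Ukai and Yang [3] formally obtained a different limit, in which the temperature gradient drives a flow. Huang, Wang, Wang and Yang [12] justified this limit globally in time for a diffusion wave joining two temperatures.

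Their proof is the only one we know. It couples a Navier–Stokes type system for $U$ with an equation for $G$. It then estimates anti-derivatives, relative entropy, and space and time derivatives separately, through a chain of eight energies and several time-weighted arguments.

The purpose of this paper is to replace that scheme by one estimate, based on three observations.

1. In Eulerian coordinates, the difference $h$ between $f$ and the profile solves a semilinear equation. Linearizing at one fixed Maxwellian costs only a small multiple of $\|h\|^2$.
2. This cost is harmless. The anti-derivative of $\langle h\rangle$, with two cross terms, yields dissipation of all of $h$ without losing a derivative.
3. If each space derivative is weighted by the square root of time, one computation covers all orders.

Neither a fluid-type system for the solution, nor an equation for $G$, nor an energy for time derivatives is needed. We also note that the non-fluid source terms in the profile of [12] vanish by parity.

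Several ingredients are borrowed. Anti-derivatives with slowly growing energy, and a weight that damps the acoustic modes, come from the theory of contact waves [11, 13] and are used in [12]. Such weights go back to Goodman [9], and ours also resembles Alinhac's ghost weight [1]. Liu, Wang and Xu [15] used the acoustic damping for derivatives as well, and obtained the rate $(1+t)^{-3/4}\ln^{1/2}(2+t)$ for zero-mass perturbations of Navier–Stokes contact waves. For the Landau equation in Eulerian coordinates, Duan, Huang, Li and Xu [6] introduced a change of unknowns with the same purpose as our (3.7). Cross terms in kinetic energies are due to Kawashima [14], and ours are close in spirit to the $L^2$ hypocoercivity of Dolbeault, Mouhot and Schmeiser [5]. Métivier and Zumbrun [17] combined Chapman–Enskog and Kawashima estimates for shock profiles.

Section 2 describes the profile and states the theorem. Section 3 proves three differential inequalities, and Section 4 adds them and concludes.

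**Notations.** The constants $c,C>0$ depend only on the kernel and on the temperature $\theta_*$ fixed below. The $L^2$ norm in the space variable is written $\|\cdot\|$. Vectors in $\mathbb R^5$ are indexed by $0,\dots,4$, with standard basis $e_0,\dots,e_4$.

## 2. The Profile and the Main Result

Fix $\theta_*>0$, and put $U_*=(\theta_*,0,\theta_*)$ and $M_*=M[U_*]$. Define spaces $V_+\subset V\subset V_-$ of functions of $\xi$ by

$$
(g,h)=\int\frac{gh}{M_*}\,d\xi,\qquad |h|^2=(h,h),\qquad |h|_\pm=\big|(1+|\xi|)^{\pm\gamma/2}h\big|.
$$

For functions of space and velocity, $\|\cdot\|$ and $\|\cdot\|_\pm$ are the norms of $L^2(V)$ and $L^2(V_\pm)$. We write $V^{\theta'},V_\pm^{\theta'}$ for the spaces built on $\theta'$ in place of $\theta_*$. If $\theta'<\theta''$, multiplication by any polynomial is bounded from $V^{\theta'}$ to $V^{\theta''}$.

Let $P_0^Uh$ be the combination of the functions $\psi_iM[U]$ that has the same moments as $h$. Put $P_1^U=I-P_0^U$ and $L_U=2Q(M[U],\cdot)$. The range of $P_1^U$ consists of the *microscopic* functions, those with $\langle h\rangle=0$, and does not depend on $U$. For $U=U_*$ we write $P_0,P_1,L_*$.

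Recall that $\langle Q(g,h)\rangle=0$, that $Q(M[U],M[U])=0$ and $L_UP_0^U=0$, and that $Q$ commutes with reflections of $\xi$. We use two classical inequalities, the bilinear estimate [7] and the coercivity of $L_*$ [10]:

$$
|Q(g,h)|_-\le C\big(|g|_+|h|+|g|\,|h|_+\big), \tag{2.1}
$$

$$
-(L_*h,h)\ge\sigma|P_1h|_+^2,\qquad \sigma>0. \tag{2.2}
$$

Dilating $\xi$ shows that their constants are locally uniform in $\theta_*$.

**Lemma 2.1.** *On a neighborhood of $U_*$, the operator $K_U=L_U^{-1}P_1^U$ is well defined, with microscopic values. It is a smooth function of $U$ with values in $\mathcal L(V_-^{\theta'},V_+^{\theta'})$ for every $\theta'$ close enough to $\theta_*$.*

*Proof.* Let $U'=(\theta',0,\theta')$. By (2.1), (2.2) and the Lax–Milgram lemma, $L_{U'}$ is an isomorphism between the microscopic subspaces of $V_+^{\theta'}$ and $V_-^{\theta'}$, with a locally uniform bound on the inverse. By (2.1), $L_U$ is a smooth family of operators between these same spaces, and $L_U-L_{U'}=O(|U-U'|)$. A Neumann series gives the inverse. The spaces are nested, so the inverses for different $\theta'$ agree. ∎

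Taking $\theta'>\theta_*$, we see that $h\mapsto\langle\xi_1K_Uh\rangle$ is bounded on $V_-$ and $h\mapsto\langle\xi_1K_U\xi_1h\rangle$ is bounded on $V$. Both maps are smooth in $U$. Taking $\theta'<\theta_*$, we see that the Chapman–Enskog term

$$
\Gamma(U)\dot U=v^{-1}K_U\big(\xi_1M'[U]\dot U\big),\qquad \dot U\in\mathbb R^5,
$$

is smooth in $U$ with values in $V$, even after multiplication by a polynomial. Its fluxes define the viscosity $\mu(\theta)$ and heat conductivity $\kappa(\theta)$, which are smooth and positive [4]:

$$
\langle\xi_1\Gamma(U)\dot U\rangle=-\frac1v\Big(0,\ \tfrac43\mu\dot{\mathbf u}_1,\ \mu\dot{\mathbf u}_2,\ \mu\dot{\mathbf u}_3,\ \kappa\dot\theta+\mu\,\mathbf u\cdot\dot{\mathbf u}+\tfrac13\mu\,\mathbf u_1\dot{\mathbf u}_1\Big). \tag{2.3}
$$

The result is stated in the Lagrangian mass coordinate, which we call $x$ from now on. Equation (1.1) then reads

$$
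\varepsilon f_t+\frac{\xi_1-\varepsilon u_1}{v}f_x=\frac1\varepsilon Q(f,f). \tag{2.4}
$$

The system for $(v,u,\theta,G)$ in [12] is (2.4) split according to (1.2).

### 2.1. Construction of profile

Assume $|\theta_\pm-\theta_*|\le\delta_0$ with $\delta_0$ small, and let $\delta=|\theta_+-\theta_-|$ and $\eta=x/\sqrt{1+t}$. The diffusion wave is the monotone self-similar solution $\hat\theta(\eta)$ of

$$
\hat\theta_t=(a(\hat\theta)\hat\theta_x)_x,\qquad a(\theta)=\frac{3\kappa(\theta)}{5\theta},\qquad\hat\theta(\pm\infty)=\theta_\pm;
$$

see [2]. Put $\hat U=(\hat\theta,0,\hat\theta)$ and $\hat G=\Gamma(\hat U)\hat U_x$.

The correctors of [12] are the self-similar solutions $g_i(\eta)$ of

$$
g_{1t}=(a(\hat\theta)g_{1x})_x+\tfrac35\hat N_1,\qquad g_{it}=\frac{\mu(\hat\theta)}{\hat\theta}g_{ixx}+\hat N_i\quad(i=2,3),
$$

with $g_i(-\infty)=0$ and $g_i(+\infty)=\delta_i$. We allow any $|\delta_i|\le\delta$. In our notation the sources are

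$$
(\hat N_1,\hat N_2,\hat N_3)=-\int\xi_1\big(\tfrac12|\xi|^2,\xi_2,\xi_3\big)\,K_{\hat U}\big(\hat\theta^{-1}\xi_1\hat G_x-Q(\hat G,\hat G)\big)\,d\xi .
$$

The profile $\bar U=(\bar v,\bar{\mathbf u},\bar\theta)$, with $\bar{\mathbf u}=\varepsilon\bar u$, is

$$
\begin{aligned}
\bar v&=\hat\theta+\varepsilon g_{1x}, &\qquad \bar u_1&=a(\hat\theta)\hat\theta_x+\varepsilon\big(a(\hat\theta)g_{1x}\big)_x,\\
\bar\theta&=\bar v-\tfrac12|\varepsilon\bar u|^2, & \bar u_i&=g_{ix}\quad(i=2,3).
\end{aligned} \tag{2.5}
$$

As in [12], we set

$$
\bar f=M[\bar U]+\varepsilon\Gamma(\bar U)\bar U_x,\qquad \bar G=\Gamma(U)\bar U_x .
$$

*The sources $\hat N_i$ vanish.* Indeed, $K_{\hat U}$ commutes with $\xi_1\mapsto-\xi_1$, so $\hat G$ is odd in $\xi_1$. Hence $\xi_1\hat G_x$ and $Q(\hat G,\hat G)$ are even, and the three integrands are odd.

The equations for the profile can therefore be integrated. The functions $a(\hat\theta)\hat\theta'$ and $a(\hat\theta)g_1'$ are constant multiples of $\exp\big(-\int_0^\eta\frac{\zeta\,d\zeta}{2a(\hat\theta)}\big)$, while $g_2'$ and $g_3'$ are constant multiples of $\exp\big(-\int_0^\eta\frac{\zeta\hat\theta\,d\zeta}{2\mu(\hat\theta)}\big)$. The boundary values force these constants to be $O(\delta)$. By induction, every derivative of positive order of $\hat\theta$ and $g_i$ is $O(\delta e^{-c\eta^2})$.

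For $0<\varepsilon\le1$, introduce

$$
y=\frac x\varepsilon,\qquad \tau=\frac{1+t}{\varepsilon^2}\ \ge\ \tau_0=\varepsilon^{-2}\ge1 . \tag{2.6}
$$

Then $\eta=y/\sqrt\tau$, and $\varepsilon$ disappears from (2.4), from $\bar U$ and from $\bar f$. It survives only in the initial time $\tau_0$.

We write $\varphi\in\mathcal O_j$ if

$$
|\partial_\tau^i\partial_y^k\varphi|\le C_{ik}\,\delta\,\tau^{-i-(j+k)/2}(1+\eta^2)^{-1}\qquad\text{for all }i,k\ge0.
$$

Thus $\hat\theta_y$, $\bar U_y$ and $\bar U-\hat U$ belong to $\mathcal O_1$, and $\hat\theta_\tau\in\mathcal O_2$. In the norm of $V_+$, both $\bar f-M[\hat U]$ and $\bar f_y$ belong to $\mathcal O_1$.

**Lemma 2.2.** *The residual $\mathcal R=\bar f_\tau+\bar v^{-1}(\xi_1-\bar{\mathbf u}_1)\bar f_y-Q(\bar f,\bar f)$ has the following properties.*

(a) *$\langle\mathcal R\rangle=\bar v^{-1}r_y$, where $r_0=0$, $r_1\in\mathcal O_2$ and $r_2,r_3,r_4\in\mathcal O_3$.*

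(b) *In the norm of $V_-$, $\mathcal R$ is the sum of a term in $\mathcal O_2$ that is even in $\xi_1$ and a term in $\mathcal O_3$.*

*Proof.* Let $A'=a$ and $\phi=A(\hat\theta)+a(\hat\theta)g_{1y}$. Then $\bar{\mathbf u}_1=\phi_y$ and $\phi=A(\bar v)+\mathcal O_2$. Since $\hat N_1=0$, we have $\bar v_\tau=\bar{\mathbf u}_{1y}$. Therefore

$$
\bar v\langle\mathcal R\rangle=(\bar v\langle\bar f\rangle)_\tau+\langle(\xi_1-\bar{\mathbf u}_1)\bar f\rangle_y,\qquad \bar v\langle\bar f\rangle=(1,\bar{\mathbf u},\bar v).
$$

The pressure is $\bar p=2\bar\theta/(3\bar v)=\frac23+\mathcal O_2$. By (2.3), the identity in (a) holds with $r_0=0$ and

$$
\begin{aligned}
r_1&=\phi_\tau+\bar p-\tfrac23-\frac{4\mu(\bar\theta)}{3\bar v}\bar{\mathbf u}_{1y}\in\mathcal O_2,\\
r_i&=\Big(\frac{\mu(\hat\theta)}{\hat\theta}-\frac{\mu(\bar\theta)}{\bar v}\Big)g_{iyy}\in\mathcal O_3\qquad(i=2,3),\\
r_4&=(1+\bar p)\bar{\mathbf u}_1-\frac{\kappa(\bar\theta)}{\bar v}\bar\theta_y+\mathcal O_3=\tfrac53\big(\phi-A(\bar v)\big)_y+\mathcal O_3\in\mathcal O_3 .
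\end{aligned}
$$

By (a), $P_0^{\bar U}\mathcal R\in\mathcal O_3$. Put $\mathbf G=\Gamma(\bar U)\bar U_y\in\mathcal O_1$. The definition of $\Gamma$ gives

$$
P_1^{\bar U}\mathcal R=\mathbf G_\tau+\bar v^{-1}P_1^{\bar U}\big((\xi_1-\bar{\mathbf u}_1)\mathbf G_y\big)-Q(\mathbf G,\mathbf G).
$$

Dropping $\mathbf G_\tau$ and replacing $\bar U$ by $\hat U$ changes the right side by a term in $\mathcal O_3$. What remains lies in $\mathcal O_2$ and is even in $\xi_1$, because $\hat G$ is odd. ∎

### 2.2. Main result

The initial data are those of [12]:

$$
U=\bar U,\quad G=\bar G\quad\text{at }t=0,\qquad\text{that is,}\quad f(0)=\bar f(0). \tag{2.7}
$$

**Theorem 2.3.** *Given $\theta_*>0$, there are positive constants $\delta_0,\varrho,C_0,C$ with the following property. If $|\theta_\pm-\theta_*|\le\delta_0$ and $0<\varepsilon\le1$, then $\alpha:=C_0\sqrt\delta\le\frac14$, and the problem (2.4), (2.7) has a global solution satisfying*

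$$
\begin{aligned}
\|U-\bar U\|^2+\varepsilon^2\|G-\bar G\|^2&\le C\delta\varepsilon^3(1+t)^{-1+\alpha},\\
\|(U-\bar U)_x\|^2+\varepsilon^2\|(G-\bar G)_x\|^2&\le C\delta\varepsilon^3(1+t)^{-2+\alpha},\\
\|(U-\bar U)_{xx}\|^2+\|(f-\bar f)_{xx}\|^2&\le C\delta\varepsilon(1+t)^{-2+\alpha},\\
\|f_{xx}\|^2&\le C\delta(1+t)^{-3/2}.
\end{aligned} \tag{2.8}
$$

*In particular,*

$$
\begin{aligned}
\|U-\bar U\|_{L^\infty}&\le C\delta^{1/2}\varepsilon^{3/2}(1+t)^{-\frac34+\frac\alpha2},\\
\|(U-\bar U)_x\|_{L^\infty}&\le C\delta^{1/2}\varepsilon\,(1+t)^{-1+\frac\alpha2}.
\end{aligned} \tag{2.9}
$$

*It is the only solution with $f-\bar f\in L^\infty_{\rm loc}([0,\infty);H^1_x(V))$ and $\sup_{t,x}|f-M_*|\le\varrho$.*

**Remark 2.4.** With $\theta_*=\theta_-$, this contains the main theorem of [12]. That theorem asserts global existence and uniqueness for small $\delta$ and $\varepsilon$, together with the following bounds for small $\vartheta>0$:

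$$
\begin{gathered}
\|U-\bar U\|^2\le C\sqrt\delta\,\varepsilon^3(1+t)^{-1+\alpha},\qquad \|G-\bar G\|^2\le C\sqrt\delta\,(1+t)^{-1/2},\\
\varepsilon^{-2}\|(U-\bar U)_x\|^2+\|(U-\bar U)_{xx}\|^2+\|f_{xx}\|^2+\|(G-\bar G)_x\|^2\le C\sqrt\delta\,(1+t)^{-\frac32+\vartheta+\alpha},\\
\|U-\bar U\|_{L^\infty}\le C\delta^{\frac14}\varepsilon^{\frac54}(1+t)^{-\frac58+\frac34\vartheta},\qquad
\|(U-\bar U)_x\|_{L^\infty}\le C\delta^{\frac14}\varepsilon^{\frac12}(1+t)^{-\frac34+\vartheta}.
\end{gathered}
$$

Since $\alpha\le\frac14$, all of them follow from (2.8) and (2.9), even with $\vartheta=0$. For small $\delta_0$, any solution obeying them lies in our uniqueness class. The relation $\kappa=\frac52\mu$ used in [12] plays no role here.

Combining (2.5) with (2.9) gives the hydrodynamic limit.

**Corollary 2.5.** *Uniformly in $x\in\mathbb R$ and $t\ge0$,*

$$
|v-\hat\theta|+|\theta-\hat\theta|\le C\varepsilon(1+t)^{-1/2},\qquad |u_1-a(\hat\theta)\hat\theta_x|\le C\varepsilon^{1/2}(1+t)^{-1/2}.
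$$

## 3. Stability Analysis

### 3.1. Reformulated system

Since $\bar v_\tau=\bar{\mathbf u}_{1y}$, the relation $dz=\bar v\,dy+\bar{\mathbf u}_1d\tau$ defines an Eulerian coordinate $z$. Let $y=\bar y(\tau,z)$ be the inverse map.

In this section all profile quantities, including $\eta$, are evaluated at $\bar y(\tau,z)$, and derivatives refer to the variables $(\tau,z)$. The new derivatives $\partial=\partial_z$ and $\partial_\tau$ are the old $\bar v^{-1}\partial_y$ and $\partial_\tau-\bar v^{-1}\bar{\mathbf u}_1\partial_y$. Hence the bounds defining $\mathcal O_j$ keep their form, and

$$
\mathcal R=\bar f_\tau+\xi_1\bar f_z-Q(\bar f,\bar f),\qquad\langle\mathcal R\rangle=r_z .
$$

We look for a solution $f=\bar f+h$ of $f_\tau+\xi_1f_z=Q(f,f)$, that is,

$$
h_\tau+\xi_1h_z-L_{\hat U}h=S-\mathcal R,\qquad h(\tau_0)=0, \tag{3.1}
$$

where $S=2Q(\bar f-M[\hat U],h)+Q(h,h)$. On a time interval $I$, solutions are taken in

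$$
Y(I)=C(I;H^2_z(V))\cap L^2(I;H^2_z(V_+)).
$$

Define $W=-\int_{\tau_0}^\tau(\langle\xi_1h\rangle+r)\,d\tau'$. The moments of (3.1) show that

$$
W_z=\langle h\rangle,\qquad W_\tau+\langle\xi_1h\rangle=-r . \tag{3.2}
$$

In particular $W\in C(I;H^3)\cap C^1(I;H^2)$.

**Theorem 3.1 (A priori estimate).** *There are $\delta_0,C_0,C>0$ such that $\alpha=C_0\sqrt\delta\le\frac14$ and, for every $T>\tau_0$, any solution $h\in Y([\tau_0,T])$ of (3.1) satisfies*

$$
\|W\|^2+\tau\|h\|^2+\tau^2\|h_z\|^2+\tau^2\|h_{zz}\|^2\le C\mathcal N,\qquad \mathcal N:=\delta\,(\tau/\tau_0)^{\alpha}.
$$

Let $m=1+\beta\tau$, where $\beta\in(0,1]$ will be chosen in Section 4. *No constant in the present section depends on $\beta$.* For functions with values in $\mathbb R$, $\mathbb R^5$ or $V$, put

$$
(w,w')_m=\sum_{k=0}^2m^k\int(\partial^kw,\partial^kw')\,dz,\qquad \|w\|_m^2=(w,w)_m,
$$

and define $\|\cdot\|_{m,\pm}$ in the same way.

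**Lemma 3.2.** *Let $\varphi\in\mathcal O_j$, and let $\Phi$ be a smooth function of $\theta$. Then*

$$
\|\varphi\|_m\le C\delta\tau^{\frac14-\frac j2},\qquad \|\varphi w\|_m\le C\delta\tau^{-\frac j2}\|w\|_m,\qquad \|(\Phi(\hat\theta)-\Phi(\theta_*))w\|_m\le C\delta_0\|w\|_m .
$$

*The product may be any bounded bilinear map, such as $Q:V_+\times V_+\to V_-$, with the corresponding norms. Moreover,*

$$
\|Q(g,h)\|_{m,-}\le Cm^{-1/4}\big(\|g\|_{m,+}\|h\|_m+\|g\|_m\|h\|_{m,+}\big).
$$

*All these bounds remain true if the sums over $k$ stop at $k=1$.*

*Proof.* The first three follow from the Leibniz rule, since $m\le2\tau$. For the last, use the Leibniz rule and (2.1), and bound a factor carrying the fewest derivatives by

$$
\sup_z|w|^2\le2\|w\|\|w_z\|\le m^{-1/2}\big(\|w\|^2+m\|w_z\|^2\big).\qquad∎
$$

The energy, the dissipation and the admissible error are

$$
E=\|W\|_m^2+\|h\|_m^2,\qquad D=\|h\|_{m,+}^2,
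$$

$$
\mathrm{Err}=\big(\beta+\sqrt{\delta_0}+m^{-1/4}E^{1/2}\big)D+\frac{\sqrt\delta}{\tau}(E+\delta).
$$

Young's inequality and Lemma 3.2 give, respectively,

$$
\sqrt\delta\,\tau^{-1/2}(ED)^{1/2}+\delta\tau^{-3/4}D^{1/2}+\delta\tau^{-1}E^{1/2}\le C\,\mathrm{Err}, \tag{3.3}
$$

$$
\|S\|_{m,-}\le C\big(\delta\tau^{-1/2}+m^{-1/4}\|h\|_m\big)D^{1/2}. \tag{3.4}
$$

### 3.2. Microscopic estimate

**Lemma 3.3.** *We have*

$$
\frac12\frac d{d\tau}\|h\|_m^2+\sigma\|P_1h\|_{m,+}^2\le C\big(\beta+\delta_0+m^{-1/4}\|h\|_m\big)D+C\delta\tau^{-3/4}D^{1/2}. \tag{3.5}
$$

*The right side is at most $C\,\mathrm{Err}$. Inequality (3.5) also holds if all sums over $k$, including that in $D$, stop at $k=1$.*

*Proof.* Write (3.1) as

$$
h_\tau+\xi_1h_z-L_*h=2Q(M[\hat U]-M_*,h)+S-\mathcal R,
$$

and take the product $(\cdot,h)_m$ with it. The transport term vanishes, and differentiating the weights $m^k$ contributes at most $C\beta D$. Now use (2.2), Lemma 3.2, (3.4) and $\|\mathcal R\|_{m,-}\le C\delta\tau^{-3/4}$. ∎

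### 3.3. Macroscopic estimate

Let $n=\int h\,d\xi=W_{0z}$, and let $h^\perp=h-\theta_*nM_*$ be the part of $h$ orthogonal to $M_*$ in $V$. We first control $n$ by $h^\perp$, and then $h^\perp$ by $P_1h$.

**Lemma 3.4.** *We have*

$$
\frac d{d\tau}(W_1,n)_m+c\|n\|_m^2\le C\|h^\perp\|_m^2+C\,\mathrm{Err}. \tag{3.6}
$$

*Proof.* Differentiating the weights contributes at most $C\beta\|W_z\|_m\|n\|_m\le C\beta D$. By (3.2), $r_0=0$ and an integration by parts, the other terms are

$$
(W_{1\tau},n)_m-(W_{1z},W_{0\tau})_m=-\Big(\int\xi_1^2h\,d\xi+r_1,\ n\Big)_m+\Big\|\int\xi_1h\,d\xi\Big\|_m^2 .
$$

Here $\int\xi_1^2h\,d\xi=\frac23\theta_*n+\int\xi_1^2h^\perp d\xi$ and $\int\xi_1h\,d\xi=\int\xi_1h^\perp d\xi$. Also $\|r_1\|_m\le C\delta\tau^{-3/4}$. Young's inequality and (3.3) finish the proof. ∎

For $h^\perp$ we use the unknown $X=\Lambda W$, where the matrix $\Lambda=\Lambda(\hat\theta)$ is defined by

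$$
X_0=\sqrt{\frac{5\hat\theta}2}\Big(W_0-\frac{3W_4}{5\hat\theta}\Big),\qquad X_i=\sqrt{\frac32}\,W_i\quad(i=1,2,3),\qquad X_4=\sqrt{\frac3{5\hat\theta}}\,W_4 . \tag{3.7}
$$

The integrals of $1,\ \xi_i^2,\ \psi_4,\ \psi_4^2$ against $M[\hat U]$ are $1/\hat\theta,\ \frac23,\ 1,\ \frac53\hat\theta$. So the components of $\Lambda\psi$ are orthonormal for the measure $M[\hat U]\,d\xi$. By Lemma 3.2,

$$
c\|W\|_m\le\|X\|_m\le C\|W\|_m,\qquad \|X_z-\Lambda\langle h\rangle\|_m\le C\delta\tau^{-1/2}E^{1/2}. \tag{3.8}
$$

We split the flux in (3.2) into its macroscopic and microscopic parts at $\hat U$. Gaussian integration gives

$$
\langle\xi_1P_0^{\hat U}h\rangle=\big(W_{1z},\ \tfrac23W_{4z},\ 0,\ 0,\ \tfrac53\hat\theta W_{1z}\big).
$$

With the sound speed $s=\frac13(10\hat\theta)^{1/2}$ and the symmetric matrix $J$ defined by $JX=X_4e_1+X_1e_4$, this becomes

$$
\Lambda\langle\xi_1P_0^{\hat U}h\rangle=\mathcal AX:=sJX_z+s_zX_4e_1 .
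$$

For the microscopic part, put $\ell g=\Lambda\langle\xi_1K_{\hat U}g\rangle$. Since $P_1^{\hat U}h=K_{\hat U}L_{\hat U}h$, equation (3.1) gives

$$
\Lambda\langle\xi_1P_1^{\hat U}h\rangle=\ell(h_\tau+\xi_1h_z-S+\mathcal R).
$$

If $g$ is even in $\xi_1$, then $\ell g$ is a multiple of $e_1$. Lemma 2.2 therefore shows that $\ell\mathcal R+\Lambda r=\varphi e_1+\mathcal O_3$ for a scalar $\varphi\in\mathcal O_2$. Multiplying the second equation of (3.2) by $\Lambda$, we obtain

$$
(X+\ell h)_\tau+\mathcal AX+\varphi e_1+(\ell\xi_1h)_z=F, \tag{3.9}
$$

where $F=\Lambda_\tau W+\ell_\tau h+\ell_z\xi_1h+\ell S+\mathcal O_3$. By the consequences of Lemma 2.1, Lemma 3.2 and (3.4),

$$
\|F\|_m\le C\big(\delta\tau^{-1}E^{1/2}+\delta\tau^{-1/2}D^{1/2}+m^{-1/4}D+\delta\tau^{-5/4}\big). \tag{3.10}
$$

The terms containing $s_z$ and $\varphi$ decay too slowly to be counted as errors. They involve only the acoustic components $X_1$ and $X_4$, which a weight will damp. Let $\omega=\arctan\eta$. Then

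$$
\omega_z=\frac1{\bar v\sqrt\tau\,(1+\eta^2)},\qquad\int\omega_z\,dz=\pi,\qquad|\omega_\tau|\le\frac C\tau,
$$

and every function in $\mathcal O_j$ is bounded by $C\delta\tau^{-(j-1)/2}\omega_z$. Define

$$
[w,w']=\sum_{k=0}^2m^k\int\partial^kw\cdot(I-\sqrt\delta\,\omega J)\,\partial^kw'\,dz,\qquad \mathcal F=\tfrac12[X,X]+[X,\ell h].
$$

**Lemma 3.5.** *If $\delta_0$ is small, then*

$$
\frac{d\mathcal F}{d\tau}+c\|h^\perp\|_m^2\le CD^{1/2}\|P_1h\|_m+C\,\mathrm{Err}. \tag{3.11}
$$

*Proof.* Differentiating $\omega$ contributes at most $C\sqrt\delta\,\tau^{-1}E$. Differentiating the weights $m^k$ affects only $k\ge1$ and contributes at most $C\beta(\|X_z\|_m^2+D)$. By (3.8), both are bounded by $C\,\mathrm{Err}$. Thus (3.9) gives

$$
\frac{d\mathcal F}{d\tau}\le I_1+I_2+I_3+C\,\mathrm{Err},
$$

where

$$
I_1=-[X,\mathcal AX+\varphi e_1],\qquad I_2=-[X,(\ell\xi_1h)_z],\qquad I_3=[X_\tau,\ell h]+[X,F].
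$$

For $k=2$, the pairings with $(\ell h)_\tau$ and $(\ell\xi_1h)_z$ are taken between $H^1$ and $H^{-1}$. This is legitimate because $X\in C(H^3)\cap C^1(H^2)$.

*Estimate on $I_1$.* Let $Z=\sum_km^k\int\omega_z|J\partial^kX|^2dz$. For $w=\partial^kX$, integration by parts gives

$$
\begin{aligned}
-\int w\cdot(I-\sqrt\delta\,\omega J)\,sJw_z\,dz&=\frac12\int s_z\,w\cdot Jw\,dz-\frac{\sqrt\delta}2\int(s\omega)_z|Jw|^2dz\\
&\le-(c\sqrt\delta-C\delta)\int\omega_z|Jw|^2dz,
\end{aligned}
$$

because $|s_z|\le C\delta\omega_z$ and $|w\cdot Jw|\le|Jw|^2$.

The remainder $\partial^k(\mathcal AX+\varphi e_1)-sJ\partial^kX_z$ lies in the span of $e_1$ and $e_4$. Its modulus is at most

$$
C\delta\,\omega_z\Big(\sum_{i\le k}\tau^{-(k-i)/2}|J\partial^iX|+\tau^{-(k+1)/2}\Big).
$$

Since $m\le2\tau$ and $\int\omega_z\,dz=\pi$, it contributes at most $C\delta(Z+\tau^{-1/2}Z^{1/2})$. Hence

$$
I_1\le-c\sqrt\delta\,Z+C\delta\tau^{-1/2}Z^{1/2}\le C\delta^{3/2}\tau^{-1}\le C\,\mathrm{Err}.
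$$

*Estimate on $I_2$.* Integration by parts gives

$$
I_2\le[X_z,\ell\xi_1h]+C\sqrt\delta\,\tau^{-1/2}(ED)^{1/2}.
$$

We replace $X_z$ by $\Lambda\langle h\rangle$, drop the term $\sqrt\delta\,\omega J$, and replace $\Lambda,\ell$ by their values $\Lambda_*,\ell_*$ at $\theta_*$. By (3.8), Lemma 3.2 and (3.3),

$$
I_2\le\big(\Lambda_*\langle h\rangle,\ \ell_*\xi_1h\big)_m+C\,\mathrm{Err}.
$$

Now let $g\in V$ and $q=P_1(\xi_1P_0g)$. The orthonormality of $\Lambda_*\psi$ gives

$$
\Lambda_*\langle g\rangle\cdot\ell_*(\xi_1P_0g)=(P_0g,\ \xi_1L_*^{-1}q)=(q,L_*^{-1}q).
$$

By (2.2) this is negative unless $q=0$. But $q=0$ means that $\xi_1P_0g/M_*$ is a collision invariant, which happens exactly when $P_0g$ is a multiple of $M_*$. Since the range of $P_0$ has finite dimension, $(q,L_*^{-1}q)\le-c|P_0g^\perp|^2$. Adding the contribution of $P_1g$, we get

$$
\Lambda_*\langle g\rangle\cdot\ell_*(\xi_1g)\le-c|g^\perp|^2+C|g|\,|P_1g| .
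$$

With $g=\partial^kh$, this yields

$$
I_2\le-c\|h^\perp\|_m^2+CD^{1/2}\|P_1h\|_m+C\,\mathrm{Err}.
$$

*Estimate on $I_3$.* By (3.10) and (3.3), $[X,F]\le C\,\mathrm{Err}$. From (3.2) and $\ell_*P_0=0$ we have

$$
\|X_\tau\|_m\le C\big(D^{1/2}+\delta\tau^{-1}E^{1/2}+\delta\tau^{-3/4}\big),\qquad\|\ell h\|_m\le C\big(\|P_1h\|_m+\delta_0D^{1/2}\big).
$$

So $I_3\le CD^{1/2}\|P_1h\|_m+C\,\mathrm{Err}$, and (3.11) follows. ∎

## 4. Proof of the Main Result

**Proof of Theorem 3.1.** Put

$$
\mathcal E=\mathcal F+c_1(W_1,n)_m+\frac{C_1}2\|h\|_m^2 .
$$

Choose $c_1$ so small that the sum of (3.11) and $c_1$ times (3.6) dissipates $c\|h\|_m^2$. Note that

$$
D\le C\big(\|h\|_m^2+\|P_1h\|_{m,+}^2\big).
$$

For large $C_1$, adding $C_1$ times (3.5) therefore yields the dissipation $cD$ and absorbs the term $CD^{1/2}\|P_1h\|_m$. The cross terms in $\mathcal E$ are $O(\|W\|_m\|h\|_m)$, so a large $C_1$ also makes $\mathcal E$ equivalent to $E$. Thus

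$$
cE\le\mathcal E\le CE,\qquad\frac{d\mathcal E}{d\tau}+cD\le C\,\mathrm{Err}, \tag{4.1}
$$

with constants independent of $\beta$.

Fix $\beta$ small compared with the constants in (4.1) and (3.5), and require $\sqrt{\delta_0}\le\beta$. As long as $m^{-1/4}E^{1/2}\le\beta$, the multiple of $D$ in $\mathrm{Err}$ is absorbed, and

$$
\frac{d\mathcal E}{d\tau}\le\frac{C_0\sqrt\delta}\tau(\mathcal E+\delta).
$$

Since $\mathcal E(\tau_0)=0$, this gives $\mathcal E\le\mathcal N$.

Decrease $\delta_0$ so that $\alpha\le\frac14$. Then $\mathcal N\le\delta\tau^{1/4}$, and for small $\delta_0$,

$$
m^{-1/2}E\le C\beta^{-1/2}\delta\le\tfrac12\beta^2 .
$$

By continuity, $E\le C\mathcal N$ on all of $[\tau_0,T]$. As $m\ge\beta\tau$, this proves the bounds on $W$ and $h_{zz}$.

For the remaining bounds, (3.2) gives

$$
\|P_0h\|_+^2+m\|P_0h_z\|_+^2\le C\big(\|W_z\|^2+m\|W_{zz}\|^2\big)\le CE/m .
$$

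Add a multiple of this to the version of (3.5) with $k\le1$. For $E_1=\|h\|^2+m\|h_z\|^2$ we obtain

$$
\frac{dE_1}{d\tau}+cE_1\le \frac{CE}m+C\delta^2\tau^{-3/2}\le \frac{C\mathcal N}\tau .
$$

Since $\mathcal N$ is increasing and $\int_1^\tau e^{-c(\tau-\tau')}\,d\tau'/\tau'\le C/\tau$, we conclude that $E_1\le C\mathcal N/\tau$. ∎

**Proof of Theorem 2.3.**

*Step 1. Existence.* On an interval $I$ of length one, consider the linear equation $g_\tau+\xi_1g_z-L_*g=q$, with initial value $g_{\rm in}\in L^2_z(V)$ and source $q\in L^2(I;L^2_z(V_-))$. By (2.2) and $|P_0g|_+\le C|g|$, its energy estimate is

$$
\sup_I\|g\|^2+\int_I\|g\|_+^2\,d\tau\le C\Big(\|g_{\rm in}\|^2+\int_I\|q\|_-^2\,d\tau\Big). \tag{4.2}
$$

Galerkin's method gives a solution in $L^2(I;L^2_z(V_+))$. Truncating in $\xi$ shows that any such solution is continuous in $L^2_z(V)$ and satisfies the energy identity, so it is unique. The same applies to $z$-derivatives.

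Take $q=2Q(\bar f-M_*,h)+Q(h,h)-\mathcal R$. By (2.1),

$$
\|q\|_{L^2(I;H^2(V_-))}\le C\big(\delta_0\|h\|_Y+\|h\|_Y^2+\delta\big),
$$

and the corresponding Lipschitz bound holds for differences. So $h\mapsto g$ is a contraction on a small ball of $Y(I)$, provided $\delta_0$ and the $H^2$ norm of the initial value are below a fixed constant.

Theorem 3.1 gives $\|h(T)\|_{H^2}^2\le C\mathcal N/T\le C\delta$ at the end of any interval of existence. The construction can therefore be repeated indefinitely, and (3.1) has a global solution.

*Step 2. Return to Lagrangian coordinates.* Call a function $w$ *controlled* if

$$
\tau\|w\|^2+\tau^2\|\partial w\|^2+\tau^2\|\partial^2w\|^2\le C\mathcal N .
$$

This implies $|w|+|\partial w|\le C\sqrt\delta$ pointwise. By Theorem 3.1, $h$ is controlled. Hence the density $\rho=\int f\,d\xi$ is close to $1/\theta_*$, and $\rho_z$ is bounded.

Put $y=\bar y+W_0$. By (3.2),

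$$
y_z=\rho,\qquad y_\tau=-\int\xi_1f\,d\xi,\qquad y=\bar y\ \text{ at }\tau_0 .
$$

So $y$ is the mass coordinate of $f$. In the variables given by (2.6), $f$ solves (2.4) and (2.7). Since $\partial_y=\rho^{-1}\partial_z$, a function is controlled in $y$ exactly when it is controlled in $z$.

The Lagrangian difference $d=f-\bar f(\tau,y)$ equals

$$
d=h-W_0\chi,\qquad\chi=\int_0^1\bar f_y(\tau,\bar y+\zeta W_0)\,d\zeta .
$$

Here $|\chi|\le C\tau^{-1/2}$ and $|\chi_z|+|\chi_{zz}|\le C\tau^{-1}$. The bounds $\|W\|^2\le C\mathcal N$ and $\|W_z\|_{H^1}^2\le C\mathcal N/\tau$ then show that $d$ is controlled.

The state $U$ is a smooth function of $\langle f\rangle$. So for any smooth $\Phi$, the difference $\Phi(U)-\Phi(\bar U)$ is $O(|d|)$. By the chain rule, its first two derivatives are

$$
O\big(\tau^{-1/2}|d|+|d_y|+|d_{yy}|\big).
$$

It is therefore controlled. In particular $U-\bar U$ is controlled, and so is

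$$
\varepsilon(G-\bar G)=d-\big(M[U]-M[\bar U]\big)-\big(\Gamma(U)-\Gamma(\bar U)\big)\bar U_y .
$$

To undo the scaling, use

$$
\|\partial_x^kw\|_{L^2_x}^2=\varepsilon^{1-2k}\|\partial_y^kw\|_{L^2_y}^2,\qquad\tau^{-1}=\frac{\varepsilon^2}{1+t},\qquad\mathcal N=\delta(1+t)^\alpha .
$$

This gives the first three lines of (2.8). The fourth follows from the third and $\|\bar f_{xx}\|^2\le C\delta^2(1+t)^{-3/2}$. The inequality $\|w\|_{L^\infty}^2\le2\|w\|\|w_x\|$ gives (2.9).

*Step 3. Uniqueness.* Let $f^1$ and $f^2$ be two solutions in the stated class. Write each in its Eulerian coordinate, normalized to agree with $z$ at time $\tau_0$. On bounded time intervals their mass coordinates differ from $\bar y$ by bounded amounts. Since $\bar f_y\in\mathcal O_1$, the difference $g=f^1-f^2$ belongs to $L^\infty_{\rm loc}(L^2_z(V))$.

For $\theta'>\theta_*$ and $U'=(\theta',0,\theta')$, it satisfies

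$$
g_\tau+\xi_1g_z-L_{U'}g=Q\big(f^1+f^2-2M[U'],\ g\big),\qquad g(\tau_0)=0 .
$$

Recall that $V\subset V_+^{\theta'}$. Choose $\theta'$ close to $\theta_*$, and then $\varrho$ small. The function $f^1+f^2-2M[U']$ is then uniformly small in $V_+^{\theta'}$. Applying (2.1) and (4.2) in the spaces built on $\theta'$, on successive unit intervals, gives $g=0$.

Finally, the solution of Step 1 satisfies $|f-M_*|\le C\sqrt{\delta_0}\le\varrho$ for small $\delta_0$, so it belongs to this class. ∎
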